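# Counting outperforms the linear optimum in index coding

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the index coding problem of Birk and Kol, one broadcast must deliver a different bit to each of $n$ receivers, and a graph records which of the other bits each receiver already holds. Lubetzky and Stav constructed explicit undirected graphs on which every linear code over $GF(2)$ needs $n^{1-\varepsilon}$ bits, although $n^{\varepsilon}$ bits suffice for a non-linear one.

We give a short proof of their theorem directly from the definitions. The vertices are the numbers $0,\ldots,n-1$ written in binary, and two of them are adjacent unless their Hamming distance is divisible by a suitable power of 2. The sender just counts the ones of the input in subcubes of small codimension. The lower bound uses one binomial identity, and the fact that a homogeneous linear system with more unknowns than equations has a non-zero solution.

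The argument also gives a code of polylogarithmic length, and a gap of $n^{1-o(1)}$ against vector linear codes over all fields at once.

## 1 Introduction

A server broadcasting to many clients can shorten its transmission by exploiting the data they have already stored. Birk and Kol [4] initiated the study of this saving. We use the formulation of Bar-Yossef, Birk, Jayram and Kol [2], restricted to undirected graphs.

**Definition 1 (index code).** *Let $G$ be a graph on a set $V$ of $n$ vertices. A sender holds $x\in\{0,1\}^V$, and for each $v\in V$ a receiver $R_v$ holds the bits $x_u$ of the neighbors $u$ of $v$. A map $E:\{0,1\}^V\to\{0,1\}^r$ is an* index code *of length $r$ if every $R_v$ can always determine $x_v$ from $E(x)$ and the bits it holds. The least such $r$ is denoted by $\ell(G)$.*

**Example:** If $G$ is complete, the sender may announce the number of ones in $x$, and each receiver subtracts the ones it sees. Here the parity of the count would have been enough. In the graphs below, a few counts again form an index code, but no comparable number of parities does.

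It was conjectured in [2] that every graph has an optimal index code which is linear over $GF(2)$. Lubetzky and Stav [11] refuted this with a gap of $n^{1-o(1)}$. Our purpose is to simplify their proof.

### 1.1 Definitions, notations and background

We write $N(v)$ for the set of neighbors of $v$, and $\overline G$ for the complement of $G$. A *linear index code over a field $\mathbb F$* is defined as above, with inputs in $\mathbb F^V$ and a linear map $E:\mathbb F^V\to\mathbb F^r$. In a *vector linear* code of block length $b$, each $x_v$ belongs to $\mathbb F^b$, and the *rate* is $r/b$.

A $V\times V$ matrix $A$ over $\mathbb F$ *represents* $G$ if its diagonal entries are non-zero and $A_{vu}=0$ for all distinct non-adjacent $u,v$. The least rank of such a matrix is Haemers' parameter $\mathrm{minrk}_{\mathbb F}(G)$ [9], written $\mathrm{minrk}_2(G)$ when $\mathbb F=GF(2)$. As $R_v$ can recover $x_v$ from $(Ax)_v$, such a matrix gives a linear code of length $\mathrm{rank}(A)$. Hence a lower bound on the length of linear codes is also a lower bound on the minrank. The two quantities are in fact equal [2], but we will not need this.

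Besides their main theorem, Lubetzky and Stav found graphs with $\ell(G)\le n^{\varepsilon}$ and minrank at least $\sqrt n$ over every field. Blasiak, Kleinberg and Lubetzky [5] later separated non-linear from vector linear rates by a factor of $n^c$ for some fixed $c>0$, and raised the question of whether the factor can be $n^{1-\varepsilon}$.

### 1.2 New results

Our main contribution is a simpler proof of the following theorem.

**Theorem 1.1 (Lubetzky and Stav [11]).** *Fix $\varepsilon>0$. For every sufficiently large $n$, there is an explicit undirected graph $G$ on $n$ vertices with the following properties:*

1. *Every linear index code for $G$ over $GF(2)$ has length at least $n^{1-\varepsilon}$. Thus $\mathrm{minrk}_2(G)\ge n^{1-\varepsilon}$.*
2. *$\ell(G)\le n^{\varepsilon}$.*

Changing one parameter improves the second item to $\ell(G)\le(\log n)^{C}$, where $C$ depends only on $\varepsilon$ (Remark 2.3). The quantitative form of the gap given in [11] follows as well (Remark 2.4).

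One further observation raises the bound for all fields from $\sqrt n$ to $n^{1-\varepsilon}$. It also covers vector linear codes, and so gives the factor $n^{1-\varepsilon}$ asked about in [5].

**Theorem 1.2.** *Fix $\varepsilon>0$. For every sufficiently large $n$, there is an explicit undirected graph $H$ on $n$ vertices with the following properties:*

1. *Every vector linear index code for $H$, over any field $\mathbb F$ and of any block length, has rate at least $n^{1-\varepsilon}$. Thus $\mathrm{minrk}_{\mathbb F}(H)\ge n^{1-\varepsilon}$.*
2. *$\ell(H)\le n^{\varepsilon}$.*

### 1.3 Techniques

The proof in [11] plays two finite fields against each other, following Alon [1]. It finds nearly equal powers of two primes by a density argument, and represents a graph and its complement using inclusion matrices, Lucas's Theorem and the Chinese Remainder Theorem. A strong graph product and Haemers' bound turn one representation into a lower bound on the minrank, and the characterization in [2] transfers this to linear codes. A further step is needed to reach every $n$.

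We avoid all of these steps by making two changes. First, the short code works over the integers. There is then only one modulus, its size hardly matters, and any $n$ binary words of length $\lceil\log_2 n\rceil$ can serve as the vertices. Second, we attack a short linear code directly, by producing an input that some receiver cannot tell from the zero input.

The combinatorial ingredients are not new. The graph is a version of the Ramsey graph of Frankl and Wilson [7], placed on the Boolean cube as in Gopalan [8]. Our two polynomials are the standard ones for that construction: a product over the permitted distances, and a binomial coefficient which detects divisibility by a prime power (see also [3, 11]). Haviv [10] used such polynomials to bound the minrank. Bukh and Cox [6] used the graphs of [1, 7], with prime moduli, to separate the fractional minrank in different characteristics, including characteristic zero.

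Our decoding rule is that of [11, Proposition 2.1], which already permits infinite fields. Our lower bound is a direct, dual form of the inequality $\mathrm{minrk}_{\mathbb F}(G)\,\mathrm{minrk}_{\mathbb F}(\overline G)\ge n$ of [12] and [11, Claim 2.5]. None of these results is assumed below.

### 1.4 Organization

Section 2 proves Theorem 1.1, and Section 3 proves Theorem 1.2. Section 4 discusses the limits of the method.

## 2 Index codes over the integers

### 2.1 Proof of Theorem 1.1

Given $n\ge2$, put $k=\lceil\log_2 n\rceil$, and let $q$ be the power of 2 with $k<q^2\le4k$. Let $V\subseteq\{0,1\}^k$ consist of the binary expansions of $0,\ldots,n-1$, and let $d(u,v)$ denote Hamming distance. Define the graph $G$ on $V$ by

$$u \text{ and } v \text{ are adjacent}\iff q\nmid d(u,v).$$

Let $\mathcal M$ be the set of monomials $\prod_{i\in S}u_i$ with $S\subseteq\{1,\ldots,k\}$ and $|S|<q$. Each is a product of $q-1$ factors from $\{1,u_1,\ldots,u_k\}$, so $M=|\mathcal M|$ is at most $(k+1)^{q-1}$.

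Call a function on $\{0,1\}^k$ *low-degree* if it is an integer combination of members of $\mathcal M$. Since $u_i^2=u_i$ on the cube, every polynomial of degree less than $q$ with integer coefficients is low-degree. Note that for fixed $v$, the distance $d(u,v)$ is a sum of $k$ bits, each equal to $u_i$ or to $1-u_i$.

**Proposition 2.1.** *$G$ has an index code of length $(k+1)M$.*

**Proposition 2.2.** *Every linear index code for $G$ over $GF(2)$ has length at least $n/M$.*

Theorem 1.1 follows from these two propositions, as $(k+1)M\le(k+1)^{2\sqrt k}=n^{o(1)}$. ∎

### 2.2 Proof of Proposition 2.1

For each $m\in\mathcal M$, the sender transmits the integer $\sum_{u\in V}m(u)x_u$, which is the number of ones of $x$ in a subcube. It lies between $0$ and $n$, so $k+1$ bits suffice. From these counts, the receiver $R_v$ computes $\sum_{u\in V}f(u)x_u$ for the low-degree function

$$f(u)=\prod_{j=1}^{q-1}\bigl(jq-d(u,v)\bigr).\tag{1}$$

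If $u\ne v$ is not adjacent to $v$, then $d(u,v)$ is a multiple of $q$ strictly between $0$ and $q^2$, so $f(u)=0$. The terms with $u\in N(v)$ are known to $R_v$. Subtracting them leaves $f(v)x_v$, and $f(v)\ne0$. ∎

### 2.3 Proof of Proposition 2.2

Suppose that $E$ is a linear index code of length $r<n/M$. For an integer-valued function $g$ and a word $x\in GF(2)^V$, write $gx$ for the word $(g(u)x_u)_{u\in V}$ in $GF(2)^V$. The conditions

$$E(mx)=0\qquad(m\in\mathcal M)\tag{2}$$

are $rM<n$ homogeneous linear equations in $x$, so they have a solution $x\ne0$. By linearity, $E(gx)=0$ for every low-degree $g$.

Choose $v$ with $x_v\ne0$, write $d=d(u,v)$, and take

$$g(u)=\binom{d+q-1}{q-1}.\tag{3}$$

This function is low-degree: it is the elementary symmetric polynomial of degree $q-1$, evaluated at the $k$ bits whose sum is $d$ together with $q-1$ additional ones. Clearly $g(v)=1$. Moreover,

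$$d\cdot g(u)=q\binom{d+q-1}{q}.$$

As $q$ is a power of 2, it follows that $g(u)$ is even whenever $q\nmid d$, that is, whenever $u\in N(v)$.

Thus the inputs $gx$ and $0$ have the same codeword and agree on $N(v)$, yet they differ at $v$. The receiver $R_v$ errs on one of them, a contradiction. ∎

This completes the proof of Theorem 1.1. The rest of the paper concerns refinements.

**Remark 2.3:** We may take $q$ to be any power of 2, provided that the product in (1) runs over $1\le j\le k/q$ and the sender uses the monomials of degree at most $k/q$. The lower bound is unaffected. Fix $0<\delta<1$, and for large $n$ choose $\delta k/2<q\le\delta k$. Then

$$\ell(G)\le(k+1)^{1+2/\delta},\qquad \mathrm{minrk}_2(G)\ge n\Big/\sum_{j\le\delta k}\binom kj\ge n\,(e/\delta)^{-\delta k}.$$

If $\delta\log_2(e/\delta)<\varepsilon$, the last expression exceeds $n^{1-\varepsilon}$ for large $n$, while the code has polylogarithmic length.

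**Remark 2.4:** The proof in [11] gives $\exp(O(\sqrt{\log n\log\log n}))$ in place of $n^{\varepsilon}$. To match this, use the vertex set of [7]. Put $k=q^3$, let $V$ consist of $n$ words of weight $q^2-1$, and let $d(u,v)=\sum_{i:\,v_i=1}(1-u_i)$, which is half the Hamming distance. Again $0<d(u,v)<q^2$ for $u\ne v$, so both proofs apply. Take the least power of 2 for which $\binom{q^3}{q^2-1}\ge n$. Then $\log n=\Theta(q^2\log q)$, and hence

$$\log\bigl((k+1)M\bigr)=O(q\log q)=O\bigl(\sqrt{\log n\log\log n}\bigr).$$

## 3 Outperforming linear index codes over all fields

We return to the graph $G$ of Subsection 2.1. On its complement, the functions (1) and (3) exchange roles.

### 3.1 Proof of Theorem 1.2

We first rescale (1), so that it can be used in every characteristic other than 2.

**Claim 3.1.** *For every $v\in V$ there is a low-degree function $h$ such that $h(v)$ is a power of 2, and $h$ vanishes at all neighbors of $v$ in $\overline G$.*

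*Proof.* Let $w$ be the largest odd divisor of $(q-1)!$, and put $h=f/w$, with $f$ as in (1). Then $h$ has the required zeros, and $h(v)=q^{q-1}(q-1)!/w$ is a power of 2. It remains to check that the coefficients in $h=\sum_{|S|<q}c_S\prod_{i\in S}u_i$ are integers.

Given any $u\in\{0,1\}^k$, choose an integer $s$ with $sq\equiv d(u,v)\pmod w$. Then

$$f(u)\equiv q^{q-1}\prod_{j=1}^{q-1}(j-s)\equiv0\pmod w,$$

because $(q-1)!$ divides any product of $q-1$ consecutive integers. So $h$ is integer-valued on the whole cube. Its value at the indicator vector of a set $T$ with $|T|<q$ is $\sum_{S\subseteq T}c_S$, and induction on $|T|$ shows that every $c_T$ is an integer. ∎

Let $H$ be the disjoint union of $G$ and $\overline G$, with one isolated vertex added if an odd order is required. As $(k+1)M=n^{o(1)}$, it suffices to show that $\ell(H)\le2(k+1)M+1$, and that every vector linear code for $H$ has rate at least $n/M$.

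For the upper bound, send the counts of Subsection 2.2 for each of the two parts, and the bit of the isolated vertex if there is one. Receivers in $G$ decode as before. A receiver $R_v$ in $\overline G$ computes the parity of $\sum_u g(u)x_u$ over its own part, with $g$ as in (3). The coefficient of $x_v$ is 1, and every other bit unknown to $R_v$ has an even coefficient. Hence $R_v$ recovers $x_v$.

For the lower bound, suppose that $H$ has a vector linear code over $\mathbb F$ of block length $b$ and length $r<bn/M$. Select the part $G$ if $\mathbb F$ has characteristic 2, and the part $\overline G$ otherwise. Setting all other inputs to zero gives a vector linear code $E$ of length $r$ for the selected part.

Now (2) consists of $rM<bn$ equations in $bn$ unknowns over $\mathbb F$, so it has a solution $x$ with $x_v\ne0$ for some $v$. Put $y=gx$ in characteristic 2 and $y=hx$ otherwise, where $g$ and $h$ are the functions of (3) and Claim 3.1 for this $v$. In both cases $E(y)=0$ and $y$ vanishes at the neighbors of $v$ in the selected part, whereas $y_v\ne0$. So $R_v$ cannot distinguish $y$ from $0$, a contradiction. ∎

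## 4 Concluding remarks and open problems

- Both halves of Theorem 1.1 concern the same $M$ restrictions $mx$ of the input to subcubes. Their Hamming weights form an index code, while their codewords under any linear index code over $GF(2)$ determine the entire input.

- Lubetzky and Stav asked whether $\mathrm{minrk}_2(G)/\ell(G)$ can be within a polylogarithmic factor of $n$. Our argument does not settle this. Its two polynomials have degrees about $k/q$ and $q$, so lowering one degree raises the other. Gopalan [8] studies the corresponding barrier for Ramsey graphs built from symmetric polynomials.

- It would be interesting to determine how small $\ell(G)$ can be when $\mathrm{minrk}_2(G)\ge n^{1-\varepsilon}$. In particular, must the exponent of $\log n$ in Remark 2.3 grow as $\varepsilon\to0$?

## References

[1] N. Alon, The Shannon capacity of a union, *Combinatorica* 18 (1998), 301–310.

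[2] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, *Proc. 47th IEEE FOCS* (2006), 197–206.

[3] D. A. M. Barrington, R. Beigel and S. Rudich, Representing Boolean functions as polynomials modulo composite numbers, *Computational Complexity* 4 (1994), 367–382.

[4] Y. Birk and T. Kol, Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients, *IEEE Trans. Inform. Theory* 52 (2006), 2825–2830.

[5] A. Blasiak, R. Kleinberg and E. Lubetzky, Lexicographic products and the power of non-linear network coding, *Proc. 52nd IEEE FOCS* (2011); arXiv:1108.2489.

[6] B. Bukh and C. Cox, On a fractional version of Haemers' bound, arXiv:1802.00476.

[7] P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, *Combinatorica* 1 (1981), 357–368.

[8] P. Gopalan, Constructing Ramsey graphs from Boolean function representations, *Combinatorica* 34 (2014), 173–206.

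[9] W. Haemers, On some problems of Lovász concerning the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 231–232.

[10] I. Haviv, On minrank and the Lovász theta function, arXiv:1802.03920.

[11] E. Lubetzky and U. Stav, Non-linear index coding outperforming the linear optimum, arXiv:0806.1919.

[12] R. Peeters, Orthogonal representations over finite fields and the chromatic number of graphs, *Combinatorica* 16 (1996), 417–431.
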